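\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HC}[1]{\overline{#1}^{HC}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Holomorphic closure and the Jacobian criterion]{Holomorphic closure of a semialgebraic set\\ and the Jacobian criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamus and Randriambololona proved that the holomorphic closure of a semialgebraic germ in $\C^n$ is a Nash germ, and that holomorphic closure dimension filters a semialgebraic set by relatively closed semialgebraic subsets. We give a short proof, whose main step is to differentiate a minimal polynomial. It needs no theorem on images or fibres of complex mappings. The same computation yields their stratification of a semialgebraic set into CR manifolds.
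\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $S$ be a subset of $\C^n$ and let $p\in\overline S$. The holomorphic equations satisfied by $S$ near $p$ define a complex-analytic germ $\HC{S_p}$, the smallest one containing $S_p$. This is the \emph{holomorphic closure} of $S_p$, and its complex dimension is written $\dim_{HC}S_p$. To describe how this number depends on the point, put
\[
\cS^d(S)=\{p\in S:\dim_{HC}S_p\geq d\},\qquad d\in\N.
\]

For real-analytic sets, holomorphic closure dimension was studied by Shafikov \cite{Sh} and by Adamus and Shafikov \cite{AS}. It can behave badly: $\cS^d(S)$ may fail to be subanalytic even when $S$ is a connected real-analytic manifold \cite[Ex.\,6.3]{AS}. Adamus and Randriambololona \cite{AR} showed that semialgebraic sets have no such pathology. The three statements below are theirs, the second being the main one, and our purpose is to prove them more simply.

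\begin{proposition}
\label{prop:nash}
If $S\subset\C^n$ is semialgebraic, then $\HC{S_p}$ is a Nash germ for every $p\in\overline S$.
\end{proposition}

\begin{theorem}
\label{thm:main}
If $S\subset\C^n$ is semialgebraic, then each $\cS^d(S)$, $d\in\N$, is a semialgebraic set, closed in $S$.
\end{theorem}

\begin{theorem}
\label{thm:CR}
Every semialgebraic set $S\subset\C^n$ has a finite partition into semialgebraic sets $S_j$ such that:
\begin{itemize}
\item[(i)] each $S_j$ is a CR manifold;
\item[(ii)] each $S_j$ lies in $\cS^d(S)\setminus\cS^{d+1}(S)$ for some $d$;
\item[(iii)] if $j\neq k$ and $S_j$ meets $\overline{S_k}$, then $S_j\subset\overline{S_k}$, $\dim_\R S_j<\dim_\R S_k$, and $\dim_{HC}(S_j)_p\leq\dim_{HC}(S_k)_p$ for all $p\in S_j$.
\end{itemize}
\end{theorem}

The proof in \cite{AR} splits real-algebraic germs into analytic components, complexifies these in $\C^{2n}$, and projects back to $\C^n$. Controlling the projection requires a local Chevalley theorem for Nash mappings, which is derived from Chevalley's theorem, semicontinuity of fibre dimension and Remmert's Rank Theorem. Later work on arc-symmetric sets \cite{A} builds on these results. Lamel and Lebl \cite[Thm.\,3.12]{LL} give a short proof that $\dim_{HC}$ is constant on an irreducible real-algebraic set, provided that a fixed system of polynomials generates its real-analytic ideal at every point. They too project the complexification and apply Chevalley's theorem.

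We work with tangent spaces instead. Let $N$ be a connected real-analytic submanifold of $\C^n$, and $Z$ its complex Zariski closure. At each $a\in N$,
\begin{equation}
\label{eq:squeeze}
\dim_\C(T_aN+iT_aN)\ \leq\ \dim_{HC}N_a\ \leq\ \dim_\C Z.
\end{equation}
If $N$ is semialgebraic, the two outer terms agree on a dense subset of $N$. This is shown in Section~\ref{sec:rank}, by two short lemmas that replace all the machinery above. In Section~\ref{sec:filtration} we conclude that the holomorphic closure at any point of $\overline N$ is a union of branches of $Z$, which gives both Proposition~\ref{prop:nash} and Theorem~\ref{thm:main}. The left-hand side of \eqref{eq:squeeze} also determines the CR dimension, and this leads to Theorem~\ref{thm:CR} in Section~\ref{sec:CR}.

Both lemmas rest on known ideas. Lemma~\ref{lem:analytic} uses the standard device of giving complex values to real parameters; Pila and Tsimerman \cite[Lem.\,4.1]{PT} apply it to semialgebraic subsets of complex manifolds. Lemma~\ref{lem:algebraic} is the classical proof of the Jacobian criterion for algebraic independence, carried out on $N$. It is also well known that, near a CR point, a real-algebraic manifold has an algebraic intrinsic complexification (see \cite{BER,M}). Finally, the passage from manifolds to general sets follows \cite{AR}. Our contribution is the observation that a rank computation at generic points suffices for the full theorems, including at singular, CR-singular and boundary points.

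\section{Preliminaries}
\label{sec:prelim}

The coordinates on $\C^n=\R^{2n}$ are $z_j=x_j+iy_j$, and $\overline E$ is the Euclidean closure of $E$. The dimension of a semialgebraic (resp.\ complex-analytic) set is the largest dimension of a real (resp.\ complex) submanifold contained in it, and $\dim\varnothing=-1$. The dimension of a germ is that of its sufficiently small representatives. For a $\C$-algebra $A$ which is a domain, $\trdeg A$ is the transcendence degree of its fraction field over $\C$.

\subsection{Semialgebraic sets}
A semialgebraic set is a finite union of \emph{basic} sets, each defined by finitely many real polynomial equations and strict inequalities. By a \emph{semialgebraic manifold} we mean a non-empty, connected, real-analytic submanifold of an open subset of $\C^n$ which is a semialgebraic set. We use the following facts from \cite[\S\S\,2.2, 2.4, 2.8, 2.9]{BCR}, the third only in Section~\ref{sec:CR}.
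\begin{itemize}
\item[(S1)] Projections and closures of semialgebraic sets are semialgebraic.
\item[(S2)] A semialgebraic set has a finite partition into semialgebraic manifolds.
\item[(S3)] A non-empty semialgebraic set $E$ has finitely many connected components, all semialgebraic, and $\dim(\overline E\setminus E)<\dim E$. The dimension of a finite union of semialgebraic sets is the largest of their dimensions.
\end{itemize}

\subsection{Complex-analytic and Nash germs}
The \emph{Zariski closure} of $E\subset\C^n$ will always be the smallest \emph{complex}-algebraic set containing $E$. We need two basic facts about dimension (see \cite{Loj}).
\begin{itemize}
\item[(C1)] An irreducible complex-algebraic set with coordinate ring $B$ has dimension $\trdeg B$ at each of its points.
\item[(C2)] A complex-analytic germ has finitely many irreducible components. Any irreducible analytic subgerm of the same dimension as the whole germ is one of them.
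\end{itemize}

A germ is \emph{Nash} if it is the zero set of finitely many holomorphic germs algebraic over $\C(z_1,\dots,z_n)$. The next fact \cite[Prop.\,2.6, Thm.\,2.11]{Tw} is used only to put our conclusion in the language of Proposition~\ref{prop:nash}. Neither theorem depends on it.
\begin{itemize}
\item[(C3)] A finite union of irreducible analytic components of germs at $p$ of complex-algebraic sets is a Nash germ.
\end{itemize}

\subsection{CR structure}
\label{subsec:CR}
Let $N$ be a real-analytic submanifold of dimension $m$. Its \emph{complex rank} at $a\in N$ is
\[
r_N(a)=\dim_\C(T_aN+iT_aN).
\]
If $\psi:(\R^m,0)\to(N,a)$ is a local parametrization, then $r_N(a)$ is the rank of the complex $n\times m$ matrix $(\partial\psi_j/\partial t_k)(0)$, whose columns form a real basis of $T_aN$. Reading this matrix by rows, we see that $r_N(a)$ is also the dimension of the span of $dz_1,\dots,dz_n$ in the $m$-dimensional complex vector space $\Hom_\R(T_aN,\C)$.

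One calls $N$ a \emph{CR manifold} if $\dim_\C(T_aN\cap iT_aN)$ does not depend on $a$. This number equals $m-r_N(a)$, so $N$ is CR exactly when $r_N$ is constant.

\section{Complex rank of a semialgebraic manifold}
\label{sec:rank}

\begin{lemma}
\label{lem:analytic}
Let $N$ be a real-analytic submanifold and $a\in N$. If a complex-analytic germ $X_a$ contains $N_a$, then $\dim X_a\geq r_N(a)$.
\end{lemma}

\begin{proof}
An analytic parametrization $\psi:(\R^m,0)\to(N,a)$ extends by its power series to a holomorphic germ $\psi:(\C^m,0)\to(\C^n,a)$. If $g$ is one of the equations of $X_a$, then $g\circ\psi$ vanishes for real arguments, hence identically. Thus $\psi$ maps $(\C^m,0)$ into $X_a$. Its Jacobian matrix at $0$ has $r=r_N(a)$ independent columns. Setting the other $m-r$ variables equal to zero gives a holomorphic immersion of $(\C^r,0)$ with image in $X_a$.
\end{proof}

\begin{lemma}
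\label{lem:algebraic}
Let $N$ be a semialgebraic manifold with Zariski closure $Z$. Then $Z$ is irreducible, and there is a polynomial $\Delta\in\C[x,y]$, whose zeros on $N$ are nowhere dense in $N$, such that
\[
r_N(a)=\dim Z\qquad\text{for all $a\in N$ with $\Delta(a)\neq0$.}
\]
\end{lemma}

\begin{proof}
Put $m=\dim_\R N$ and $h=\dim_\C Z$, and consider the rings of functions
\[
B=\C[z]|_N\ \subset\ A=\C[x,y]|_N.
\]
By the identity principle, a non-zero element of $A$ has nowhere dense zero set in $N$, so $A$ and $B$ are domains. As $B$ is the coordinate ring of $Z$, the set $Z$ is irreducible and $\trdeg B=h$ by (C1).

We have $\trdeg A\leq m$. Indeed, any $m+1$ of the real coordinates project $N$ onto a subset of $\R^{m+1}$ of measure zero, which is semialgebraic by (S1). None of its non-empty basic pieces is open, so each satisfies a non-trivial polynomial equation. The product of these polynomials is an algebraic relation between the $m+1$ coordinates on $N$.

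Renumber the coordinates so that $z_1,\dots,z_h$ is a transcendence basis of $B$, and extend it to a transcendence basis $u=(u_1,\dots,u_e)$ of $A$, with $u_k\in A$. Then $e\leq m$. For each $f\in\{x_1,y_1,\dots,x_n,y_n\}$, choose a non-zero $P\in\C[U_1,\dots,U_e,T]$ of least degree in $T$ such that $P(u,f)=0$ on $N$. This degree is positive because the $u_k$ are algebraically independent. By minimality, $\delta_f=\frac{\partial P}{\partial T}(u,f)$ is therefore a non-zero element of $A$. Differentiation along $N$ gives
\begin{equation}
\label{eq:diff}
\delta_f\,df=-\sum_{k=1}^e\frac{\partial P}{\partial U_k}(u,f)\,du_k .
\end{equation}

Let $\Delta$ represent the non-zero element $\prod_f\delta_f$ of $A$, and let $a\in N$ satisfy $\Delta(a)\neq0$. By \eqref{eq:diff}, the span of $du_1,\dots,du_e$ in $\Hom_\R(T_aN,\C)$ contains all $dx_j$ and $dy_j$, so it is the whole of this $m$-dimensional space. Since $e\leq m$, the $du_k$ are linearly independent. They include $dz_1,\dots,dz_h$, whence $r_N(a)\geq h$. The reverse inequality is Lemma~\ref{lem:analytic} for the germ $Z_a$.
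\end{proof}

\begin{remark}
Semialgebraicity was used only for the bound $\trdeg A\leq m$. Both the bound and the lemma fail for the curve $\{(t,e^t):t\in\R\}$, which has complex rank $1$ and is Zariski dense in $\C^2$.
\end{remark}

\section{Semialgebraic filtration by holomorphic closure dimension}
\label{sec:filtration}

\subsection{Holomorphic closure of a semialgebraic manifold}
In \cite{AR} the following statement is deduced from Proposition~\ref{prop:nash}. Here it comes first.

\begin{proposition}
\label{prop:manifold}
Let $N$ be a semialgebraic manifold with Zariski closure $Z$, and let $p\in\overline N$. Then $\dim_{HC}N_p=\dim Z$, and $\HC{N_p}$ is a union of irreducible components of $Z_p$.
\end{proposition}

\begin{proof}
Put $h=\dim Z$. Since $\HC{N_p}\subset Z_p$, we can write $\HC{N_p}=X_p\cup Y_p$, where $X_p$ is the union of the irreducible components of dimension $h$ and $\dim Y_p<h$. Choose representatives $X$ and $Y$, closed and analytic in an open neighbourhood $U$ of $p$, with $N\cap U\subset X\cup Y$ and $\dim Y<h$.

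The set $W=(N\cap U)\setminus X$ is open in $N$ and contained in $Y$. By Lemma~\ref{lem:analytic}, $r_N<h$ on $W$. By Lemma~\ref{lem:algebraic}, $r_N=h$ on a dense subset of $N$. Hence $W$ is empty. Thus $N_p\subset X_p$, and so $\HC{N_p}=X_p$. This germ is non-empty because $p\in\overline N$. It therefore has dimension $h$, and its components are components of $Z_p$ by (C2).
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:nash} and Theorem~\ref{thm:main}}
By (S2), $S$ is a union of semialgebraic manifolds $N_1,\dots,N_s$. Let $Z_j$ be the Zariski closure of $N_j$. Holomorphic closure commutes with finite unions, since a finite union of analytic germs is analytic. Hence, for $p\in\overline S$,
\[
\HC{S_p}=\bigcup_{j\,:\,p\in\overline{N_j}}\HC{(N_j)_p}.
\]
By Proposition~\ref{prop:manifold}, this is a finite union of irreducible components of the germs $(Z_j)_p$, so it is Nash by (C3). By the same proposition, its dimension is $\max\{\dim Z_j:p\in\overline{N_j}\}$. Consequently
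\[
\cS^d(S)=S\cap\bigcup_{j\,:\,\dim Z_j\geq d}\overline{N_j},
\]
which is closed in $S$, and semialgebraic by (S1). \qed

\section{Application to CR geometry}
\label{sec:CR}

By Lemma~\ref{lem:algebraic}, a semialgebraic manifold is CR away from the zeros of $\Delta$. A submanifold of a CR manifold need not be CR, so we arrange the CR property and the frontier condition together, within the usual induction on dimension. Call a set \emph{compatible} with a family $\cF$ if each member of $\cF$ either contains it or is disjoint from it.

\begin{proposition}
\label{prop:strat}
Let $E\subset\C^n$ be semialgebraic, and let $\cF$ be a finite family of semialgebraic sets. Then $E$ has a finite partition into semialgebraic manifolds, each CR and compatible with $\cF$, such that for any two distinct parts $P$ and $Q$, either $P\cap\overline Q=\varnothing$ or $P\subset\overline Q$.
\end{proposition}

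\begin{proof}
We use induction on $m=\dim E$, starting from $E=\varnothing$. Applying (S2) to the pieces into which $\cF$ cuts $E$, partition $E$ into semialgebraic manifolds $N_1,\dots,N_s$ compatible with $\cF$. For each $N_j$ of dimension $m$, take $\Delta_j$ from Lemma~\ref{lem:algebraic} and put
\[
N_j'=N_j\setminus\Big(\{\Delta_j=0\}\cup\bigcup_{k\neq j}\overline{N_k}\Big).
\]
This set is semialgebraic, open in $E$, and of constant complex rank. By (S3), the connected components $Q_1,\dots,Q_t$ of the sets $N_j'$ are finitely many semialgebraic manifolds. They are CR, open in $E$, and compatible with $\cF$.

The set $N_j\cap\{\Delta_j=0\}$ is nowhere dense in $N_j$, and $N_j\cap\overline{N_k}\subset\overline{N_k}\setminus N_k$ for $k\neq j$. By (S3), the remainder $E'=E\setminus(Q_1\cup\dots\cup Q_t)$ thus has dimension less than $m$. Partition it by the inductive hypothesis, with the family $\cF\cup\{\overline{Q_1},\dots,\overline{Q_t}\}$, and add $Q_1,\dots,Q_t$ to the parts obtained.

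Suppose that $P$ and $Q$ are distinct parts and that $P$ meets $\overline Q$. Then $P$ is not open in $E$, so it is a part of $E'$. If $Q$ is one of the $Q_l$, then $P\subset\overline Q$ by compatibility. Otherwise $Q$ is also a part of $E'$, and $P\subset\overline Q$ by the inductive hypothesis.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:CR}}
By Theorem~\ref{thm:main}, we may apply Proposition~\ref{prop:strat} to $E=S$ and $\cF=\{\cS^1(S),\dots,\cS^n(S)\}$. The resulting partition satisfies (i). It satisfies (ii) because the sets $\cS^d(S)$ decrease from $\cS^0(S)=S$ to $\cS^{n+1}(S)=\varnothing$.

If $j\neq k$ and $S_j$ meets $\overline{S_k}$, then $S_j\subset\overline{S_k}\setminus S_k$, so $\dim S_j<\dim S_k$ by (S3). Let $p\in S_j$. An analytic subset of a neighbourhood of $p$ is closed in that neighbourhood, so the holomorphic closure of $(S_k)_p$ contains $(\overline{S_k})_p$, and hence $(S_j)_p$. This gives $\dim_{HC}(S_j)_p\leq\dim_{HC}(S_k)_p$ and completes (iii). \qed

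\begin{thebibliography}{99}

\bibitem{A}
J.~Adamus, \emph{CR-continuation of arc-analytic maps}, arXiv:1401.3561.

\bibitem{AR}
J.~Adamus and S.~Randriambololona, \emph{Tameness of holomorphic closure dimension in a semialgebraic set}, Math. Ann. \textbf{355} (2013), 985--1005; arXiv:1105.2310.

\bibitem{AS}
J.~Adamus and R.~Shafikov, \emph{On the holomorphic closure dimension of real analytic sets}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5761--5772.

\bibitem{BER}
M.~S.~Baouendi, P.~Ebenfelt and L.~P.~Rothschild, \emph{Algebraicity of holomorphic mappings between real algebraic sets in $\C^n$}, Acta Math. \textbf{177} (1996), 225--273.

\bibitem{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{LL}
B.~Lamel and J.~Lebl, \emph{Intrinsic complexification of real-analytic varieties}, arXiv:2409.13127.

\bibitem{Loj}
S.~{\L}ojasiewicz, \emph{Introduction to Complex Analytic Geometry}, Birkh\"auser, Basel, 1991.

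\bibitem{M}
J.~Merker, \emph{On the partial algebraicity of holomorphic mappings between two real algebraic sets}, Bull. Soc. Math. France \textbf{129} (2001), 547--591.

\bibitem{PT}
J.~Pila and J.~Tsimerman, \emph{The Andr\'e--Oort conjecture for the moduli space of abelian surfaces}, Compos. Math. \textbf{149} (2013), 204--216; numbering as in arXiv:1106.4023.

\bibitem{Sh}
R.~Shafikov, \emph{Real analytic sets in complex spaces and CR maps}, Math. Z. \textbf{256} (2007), 757--767.

\bibitem{Tw}
P.~Tworzewski, \emph{Intersections of analytic sets with linear subspaces}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{17} (1990), 227--271.

\end{thebibliography}

\end{document}
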